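\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{algorithm}{Algorithm}
\newcommand{\bs}{\operatorname{bs}}

\begin{document}
\title{Simpler Proofs for Boolean Function Query Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give short proofs of the three theorems in Aaronson's \emph{Algorithms for Boolean Function Query Properties}. Block sensitivity is computed in $O(N^{2.322})$ steps by a sieve on a single array. Uniqueness of tree decomposition is proved by restricting to one variable from each subtree of the root. Space-bounded quantum query complexity is approximated without a theory of almost-unitary matrices. The time bound is the original one, and the ratio improves from $\sqrt{22}/3+\epsilon$ to $1+\epsilon$.
\end{abstract}

\section{Introduction}

Measures such as block sensitivity and quantum query complexity describe how much of its input one must inspect to evaluate a Boolean function $f:\{0,1\}^n\to\{0,1\}$. Aaronson \cite{aaronson} studied how to compute these measures from the truth table of $f$, which has size $N=2^n$.

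His paper contains three theorems. The first, on block sensitivity, leads his abstract. Each of the other two is called the main theorem in its own section. We therefore prove all three, keeping his numbering. The proofs are independent of one another, and the table shows what each replaces.

\begin{center}
\small
\begin{tabular}{p{0.27\textwidth}@{\hspace{0.3cm}}p{0.35\textwidth}@{\hspace{0.3cm}}p{0.29\textwidth}}
\textbf{Theorem} & \textbf{Proof in \cite{aaronson}} & \textbf{Proof here}\\[2pt]
1. Block sensitivity in time $O(N^{2.322}\log N)$ & Four steps, an AVL tree, $N-1$ lists, a cached recursion & One array, one update rule, one injection\\[2pt]
2. Uniqueness of tree decomposition & A structure lemma for overlapping subtrees, then case enumeration & Two restriction arguments at the root\\[2pt]
3. Approximation of $SQ_{2,m}(f)$ & Almost-unitary matrices, Gram--Schmidt error analysis & Exactly unitary matrices from one formula
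\end{tabular}
\end{center}

No lemma of \cite{aaronson} is assumed. Beyond elementary linear algebra and probability, we use one outside result, and only for Theorem \ref{quantum}: a rational linear program can be solved in time polynomial in its bit length \cite{khachiyan}.

\section{Preliminaries}

As in \cite{aaronson}, $f$ is total and nonconstant. Its set of variables is $V$. For an input $X$ and a set $B\subseteq V$, we write $X(B)$ for $X$ with the bits in $B$ flipped. A \emph{literal} is a variable or its negation, and a \emph{restriction} fixes some variables to constants. A \emph{step} is a memory access, addition, subtraction, comparison or bitwise operation on $O(n)$-bit words. Charging by the bit multiplies step counts by $O(\log N)$. The norm $\|\cdot\|$ is the Euclidean norm on vectors and the operator norm on matrices.

\section{Previous Work}

Block sensitivity is due to Nisan \cite{nisan}. The idea that minimal blocks are scarce on average over the inputs is Aaronson's \cite[Lemma 2]{aaronson}, and our Lemma \ref{count} recasts it as an injection. Our update rule is the textbook one for the knapsack problem. The simplification is that the knapsack table itself recognizes the minimal blocks. We claim no speed record: applying the fast subset convolution of Bj\"orklund et al.\ \cite{bhkk} at each input gives time $N^2\operatorname{polylog}N$. That route needs ranked M\"obius transforms and their inversion, whereas ours only increments and compares counters.

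Uniqueness of tree decomposition goes back to Ashenhurst \cite{ashenhurst} and Kuznetsov \cite{kuznetsov}. The usual proof first determines how two modules can overlap, as in the three modules theorem of Birnbaum and Esary \cite{be}; see \cite{bioch,mr}. Aaronson's proof is of this kind. Restricting to one variable per subtree is a familiar device in the testing of read-once functions. In particular, the exchange step in our Lemma \ref{prime} appears in Chistikov's longer proof of a stronger theorem on checking tests \cite{chistikov}. We combine it with the fact that modules survive restriction, and so avoid the overlap analysis.

Finite precision in quantum computation was studied by Bernstein and Vazirani \cite{bv}, and we use their observation that errors in successive unitaries at most add. The Cayley transform is the classical rational parametrization of unitary matrices; for another use in quantum complexity see \cite{movassagh}. Our linear program is the one-player case of the sequence form of a game \cite{kms}. Without a space bound, quantum query complexity is characterized by semidefinite programming \cite{bss}.

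\section{Block Sensitivity}

\begin{definition}
A block $B\subseteq V$ is {\normalfont sensitive} on $X$ if $f(X(B))\neq f(X)$. It is {\normalfont minimal} on $X$ if it is inclusion-minimal among the sensitive blocks. Let $\bs_X(f)$ be the largest number of pairwise disjoint sensitive blocks on $X$, and let $\bs(f)=\max_X\bs_X(f)$.
\end{definition}

Identify subsets of $V$ with $n$-bit integers, so that each set comes after its proper subsets.

\begin{algorithm}\label{sieve}
For each input $X$, set $b[Q]\leftarrow0$ for all $Q\subseteq V$, and then do the following for $B=1,\ldots,N-1$.
\begin{quote}
If $B$ is sensitive on $X$ and $b[B]=0$, then {\normalfont accept} $B$ and update
\[
b[R\cup B]\leftarrow\max\{b[R\cup B],\;b[R]+1\}\qquad\text{for all }R\subseteq V-B.
\]
\end{quote}
Output the largest final value of $b[V]$ over all $X$.
\end{algorithm}

\begin{lemma}\label{count}
There are at most $2\cdot5^n$ triples $(X,B,R)$ with $B$ minimal on $X$ and $R\subseteq V-B$.
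\end{lemma}
\begin{proof}
Record the bit $f(X)$ and one of five symbols for each variable: a star if it is in $B$, and otherwise its value in $X$ together with whether it is in $R$. This record determines $B$, $R$ and the subcube $\{X(S):S\subseteq B\}$. By minimality, $X(B)$ is the only point of that subcube at which $f$ differs from $f(X)$. So the record determines $X$ too. \qed
\end{proof}

\begin{theorem}
Algorithm \ref{sieve} computes $\bs(f)$ in $O(5^n)=O(N^{2.322})$ steps, and hence in time $O(N^{2.322}\log N)$.
\end{theorem}
\begin{proof}
After each block is processed, $b[Q]$ is the largest number of disjoint accepted blocks inside $Q$. Indeed, a disjoint family in $Q$ either omits the newly accepted block $B$, or consists of $B$ and a family in $Q-B$, and the updates for $B$ do not alter $b[Q-B]$.

Thus a block is accepted exactly when it is sensitive and contains no earlier accepted block. By induction, the accepted blocks are the minimal ones. Every sensitive block contains a minimal one, so at the end $b[V]=\bs_X(f)$.

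By Lemma \ref{count} there are at most $2\cdot5^n$ updates in all. Each takes $O(1)$ steps, since $R\leftarrow(R-1)\mathbin{\&}(V-B)$, with $\&$ the bitwise AND, runs down through the subsets of $V-B$. The remaining work is $O(4^n)$. \qed
\end{proof}

\section{Tree Decomposition}

In this section we discard any variables on which $f$ does not depend.

\begin{definition}
A {\normalfont distinct variable tree} is a rooted tree whose leaves carry literals of distinct variables. Each other vertex has $k\geq2$ children and carries a {\normalfont gate}: a Boolean function of these children that depends on all $k$ of them. A {\normalfont double-negation} negates the label of a non-root vertex and the corresponding input of its parent.
\end{definition}

A set $M\subseteq V$ is a \emph{module} of $f$ if $f(X)=G(u(X_M),X_{V-M})$ for some $\{0,1\}$-valued $u$ and $G$. If a restriction leaves the variables $S$ free, then $M\cap S$ is plainly a module of the restricted function.

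A gate is \emph{prime} if it has $k\geq3$ inputs and no module $M$ with $2\leq|M|<k$. For $\circ\in\{\wedge,\vee,\oplus\}$, a \emph{$\circ$-gate} is a gate $\ell_1\circ\cdots\circ\ell_k$, where the $\ell_j$ are literals of its inputs. Such gates are called \emph{flat}. Every two-input gate is flat. Negating inputs or outputs preserves both primality and flatness.

\begin{definition}\label{dec}
A {\normalfont tree decomposition} of $f$ is a distinct variable tree for $f$ in which
\begin{enumerate}
\item[(i)] every gate is prime or flat, and
\item[(ii)] substituting a gate into its parent never produces a flat gate.
\end{enumerate}
\end{definition}

This is the definition of \cite{aaronson}, stated so that it is invariant under double-negation. Pushing negations down from the root makes every flat gate exactly AND, OR or XOR, and then (ii) forbids adjacent gates of the same one of these kinds. The invariant reading is necessary. Taken literally, the conditions in \cite{aaronson} admit both $\operatorname{NOR}_4$ and $\operatorname{AND}(\operatorname{NOR}_2,\operatorname{NOR}_2)$, and without negated leaves they admit no tree for $x_1\wedge\neg x_2$.

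\begin{theorem}\label{unique}
Each $f$ has a tree decomposition, and any two of its tree decompositions differ only by double-negations.
\end{theorem}

\noindent\emph{Proof.}
For $n=1$ the only tree is a leaf, so let $n\geq2$. For existence, start with the single gate $f$ and split gates along modules until each is prime or has two inputs. This process stops, since a tree has fewer than $n$ gates. Then merge pairs that violate (ii) until none is left.

For uniqueness, consider a tree decomposition with root gate $g$, and write $f=g(h_1,\ldots,h_k)$. The variable sets $P_1,\ldots,P_k$ of the $h_j$ are its \emph{parts}. A \emph{transversal} is a set containing one variable from each part. Each $h_j$ depends on all its variables, by induction on the tree, and so can be restricted to a literal of any one of them. Hence \emph{on every transversal, some restriction of $f$ equals $g$ up to negation of inputs}.

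\begin{lemma}\label{prime}
If $g$ is prime, then every module $M\neq V$ of $f$ lies inside one part.
\end{lemma}
\begin{proof}
For a transversal $S$, the set $M\cap S$ is a module of a prime gate on $S$. So $|M\cap S|\geq2$ forces $S\subseteq M$. If $M$ meets two parts, some transversal $S$ therefore lies in $M$. Exchange any variable $x$ for the member of $S$ in the same part. The new transversal has at least $k-1\geq2$ members in $M$, so $x\in M$. Thus $M=V$. \qed
\end{proof}

\begin{lemma}\label{flat}
Suppose $f=a(X_A)\circ b(X_B)$, where $A,B$ partition $V$ into nonempty sets and $\circ\in\{\wedge,\vee,\oplus\}$. Then $g$ is a $\circ$-gate, and no part meets both $A$ and $B$.
\end{lemma}
\begin{proof}
The two modules $A,B$ cover $V$, whereas a prime root has at least three parts. By Lemma \ref{prime}, $g$ is not prime. So after double-negations, $f=h_1\diamond\cdots\diamond h_k$ with $\diamond\in\{\wedge,\vee,\oplus\}$. We can \emph{delete} any $h_j$ from this expression by restricting it to the neutral element of $\diamond$.

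Choose $x\in A$ and $y\in B$ in different parts. (If a first choice lies in one part, any variable from another part can replace one of the two.) Restrict the two corresponding $h_j$ to literals of $x$ and $y$, and delete the others. This gives
\[
\ell(x)\diamond\ell'(y)=a'(x)\circ b'(y).
\]
The left side depends on both variables, so $a'$ and $b'$ are literals too. An AND, XOR or OR of two such literals is true at one, two or three points respectively. Hence $\diamond=\circ$, which proves the first claim.

If $P_1$, say, meets both $A$ and $B$, delete $h_2,\ldots,h_k$ to get $h_1=a''(X_{A\cap P_1})\circ b''(X_{B\cap P_1})$. By the first claim, applied to the subtree for $h_1$, that subtree has a $\circ$-gate at its root. This contradicts (ii). \qed
\end{proof}

Now let $T,T'$ be tree decompositions of $f$. Every part of $T$ lies inside a part of $T'$. If the root of $T'$ is prime, this is Lemma \ref{prime}, since parts are modules. If it is flat, this is Lemma \ref{flat} for $T$, with $A$ ranging over the parts of $T'$. By symmetry the trees have the same parts, so
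\[
f=g(h_1,\ldots,h_k)=g'(h'_1,\ldots,h'_k),
\]
with $h_j$ and $h'_j$ both on $P_j$. Fix the variables outside $P_j$ so that $f$ remains nonconstant. The resulting function equals both $h_j$ and $h'_j$ up to negation. After double-negations, then, $h_j=h'_j$ for all $j$. It follows that $g=g'$, since $(h_1,\ldots,h_k)$ takes every value in $\{0,1\}^k$. Induction on the subtrees completes the proof of Theorem \ref{unique}. \qed

\section{Quantum Query Complexity}

\subsection{Overview of Result}

We recall the model of \cite{aaronson}. Let $m\geq\log_2n+2$ and $s=2^m$. A \emph{stage} with $T$ queries starts $m$ qubits in a fixed basis state, applies $T+1$ unitaries separated by $T$ queries $|i,b,z\rangle\mapsto|i,b\oplus x_i,z\rangle$, and measures in the standard basis. A \emph{composite algorithm} is a fixed finite sequence of stages together with a \emph{decision rule}. After each stage the rule sees all outcomes so far, and outputs $0$, outputs $1$, or continues. It must answer after the last stage. The \emph{cost} is the expected number of queries on the worst input. Then $SQ_{2,m}(f)$ is the infimum of the costs of composite algorithms that err with probability at most $1/3$ on every input.

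A stage without queries supplies only input-independent randomness, and it can supply a coin of any bias. So we may equivalently require each stage to make a query, while letting the rule be randomized and also act before the first stage. We use this form, and put $q=SQ_{2,m}(f)$. Since $f$ is nonconstant, each answer is given before the first stage with probability at most $1/3$. Hence $q\geq1/3$.

We will search over short sequences of stages built from rational, exactly unitary matrices. Every candidate is then a genuine quantum algorithm, and we need only show that one of them is nearly optimal.

\subsection{Rational Unitary Matrices}

For Hermitian $H$, the Cayley transform
\[
C(H)=2(I-iH)^{-1}-I
\]
is unitary, since it turns the eigenvalue $\tan(\theta/2)$ into $e^{i\theta}$. For an integer $K\geq1$, let $\mathcal U_K$ be the set of all $C(H)$, where $H$ is an $s\times s$ Hermitian matrix whose entries have real and imaginary parts in $[-s,s]\cap\frac1{2sK}\mathbb Z$. These matrices have entries in $\mathbb Q(i)$ of bit length polynomial in $s$ and $\log K$. They can be listed in time $(sK)^{O(s^2)}$.

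\begin{lemma}\label{net}
Up to a global phase, every $s\times s$ unitary $U$ is within $1/K$ of a member of $\mathcal U_K$.
\end{lemma}
\begin{proof}
The eigenvalues of $U$ miss an open arc of length $2\pi/s$. Choose the phase so that this arc is centered at $-1$. Then $U=C(H)$ with $\|H\|\leq\cot(\pi/2s)\leq s$. Rounding to the grid gives a Hermitian $H'$ whose entries are within $1/(2sK)$ of those of $H$, so $\|H-H'\|\leq1/(2K)$. Finally,
\[
\|C(H)-C(H')\|=2\,\|(I-iH)^{-1}(H-H')(I-iH')^{-1}\|\leq1/K,
\]
because both inverses have norm at most $1$. \qed
\end{proof}

\subsection{Searching for Quantum Algorithms}

Fix an integer $r\geq1$, and put $L=(r+1)n$ and $K=6rL^2$. A \emph{candidate} is a sequence of stages with at most $L$ queries in total and with all its unitaries in $\mathcal U_K$.

\begin{lemma}\label{candidate}
Some candidate, with a suitable decision rule, computes $f$ with error at most $1/3$ and cost at most $(1+9/r)q$.
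\end{lemma}
\begin{proof}
Take an algorithm with error at most $1/3$ and cost $c\leq(1+1/r)q$. Keep the longest prefix of its stages having at most $rn$ queries, and append $n$ one-query stages that read the whole input. If the old rule would continue past the prefix, run the appended stages and answer correctly. By Markov's inequality this has probability at most $c/(rn)$. So the cost is at most $(1+1/r)c$, and the error has not grown.

Next, with probability $\rho=1/(rL)$, ignore the rule, run all the stages and answer correctly. The error is now at most $(1-\rho)/3$, and the cost grows by at most $\rho L=1/r$.

Finally, replace each of the at most $2L$ unitaries using Lemma \ref{net}, and keep the rule. We may view the outcomes of all stages as drawn in advance, by measuring the tensor product $\alpha$ of their final states. Replacing the unitaries one at a time shows that, up to phase, the new product $\beta$ satisfies $\|\alpha-\beta\|\leq2L/K=\rho/3$. By Cauchy--Schwarz, the outcome distributions have variation distance
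\[
\tfrac12\sum\nolimits_j\bigl||\alpha_j|^2-|\beta_j|^2\bigr|\leq\|\alpha-\beta\|\leq\rho/3.
\]
Thus the error is at most $1/3$, and the cost grows by at most $L\rho/3\leq1/r$. Since $q\geq1/3$, the final cost is at most $(1+1/r)^2q+2/r\leq(1+9/r)q$. \qed
\end{proof}

\begin{theorem}\label{quantum}
For every fixed $\epsilon>0$, a number between $SQ_{2,m}(f)$ and $(1+\epsilon)SQ_{2,m}(f)$ can be computed in time $2^{O(4^mmn)}$.
\end{theorem}
\begin{proof}
Take $r=\lceil9/\epsilon\rceil$. For each candidate we find the least cost of a rule with error at most $1/3$, if there is one, and we output the smallest cost found. It is at least $q$ by definition, and at most $(1+\epsilon)q$ by Lemma \ref{candidate}. Since $\log K=O(m)$, there are at most $2^L|\mathcal U_K|^{2L}=2^{O(4^mmn)}$ candidates.

It remains to optimize the rule for a candidate whose stages make $T_1,\ldots,T_t$ queries. Consider a sequence $h$ of outcomes of the first $|h|$ stages, where $0\leq|h|\leq t$. Let $a_0(h)$, $a_1(h)$ and $w(h)$ be the probabilities that the rule, when fed $h$, reads all of it and then outputs $0$, outputs $1$ or continues, respectively. These numbers are nonnegative and satisfy
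\[
a_0(h)+a_1(h)+w(h)=w(h^-),\qquad w(h)=0\ \text{ if }|h|=t,
\]
where $h^-$ is $h$ without its last outcome, and $w(h^-)$ means $1$ for empty $h$. Conversely, every nonnegative solution comes from a rule: on reaching $h$, choose among the three actions in proportion to $a_0(h),a_1(h),w(h)$.

Let $p_X(h)$ be the probability that the first $|h|$ stages, if run on $X$, produce $h$. This is a rational number computable in time polynomial in $s$ and $n$. We minimize $z$ subject to the constraints above and, for every $X$,
\[
\sum_h p_X(h)\,a_{1-f(X)}(h)\leq\frac13,\qquad
\sum_{|h|<t}p_X(h)\,w(h)\,T_{|h|+1}\leq z.
\]
There are $O(s^L)$ sequences $h$ and $2^n$ inputs. So this linear program has bit length $2^{O(mn)}$, and it is solved in time $2^{O(mn)}$. \qed
\end{proof}

For $m=O(\log n)$, the running time is $N^{\operatorname{polylog}N}$.

\end{document}
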